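\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\ld}{ld}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{intro-noplane}{Theorem \ref{t-noplane}}
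\newtheorem*{intro-ruled}{Theorem \ref{t-ruled}}
\newtheorem*{intro-smooth}{Theorem \ref{t-smooth}}
\newtheorem*{intro-segre}{Theorem \ref{t-segre}}
\newtheorem*{intro-growth}{Theorem \ref{t-growth}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Which Schemes Are Resonance Schemes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonance scheme of a subspace $K\subset\bigwedge^2V$ is the support of its Koszul module $W(V,K)$. Farkas has asked which schemes arise in this way. We show that, up to isomorphism, the resonance schemes containing no plane are exactly the projectivized rank $2$ vector bundles over arbitrary projective schemes. Up to birational equivalence, the components of resonance varieties are exactly the ruled varieties. We also classify the smooth irreducible resonance schemes of dimension at most $3$. From the same construction we deduce that the largest regularity of a Koszul module, and the largest linearity defect of a quotient of an exterior algebra, grow doubly exponentially with $\dim V$.
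\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V$ be a complex vector space of dimension $n$ and $K\subset\bigwedge^2V$ a subspace. To such a pair Papadima and Suciu \cite{PS} attached a graded module $W(V,K)$ over $\Sym V$, the Koszul module. When the pair comes from the cup product of a $1$-formal group, the Hilbert function of $W(V,K)$ gives the Chen ranks of the group. Other pairs govern the syzygies of general canonical curves \cite{AFPRW19}. The annihilator of $W(V,K)$ defines the resonance scheme $R(V,K)\subset\PP(V)$, and its reduction is the resonance variety.

A resonance variety is always covered by lines. Aprodu, Farkas, Raicu and Suciu \cite{AFRS24} studied the scheme structure when it is a union of linear spaces. Nonlinear examples are also known: Dimca, Papadima and Suciu \cite{DPS} obtained rational normal scrolls from the configuration spaces of an elliptic curve. In \cite[Section 3]{Far} Farkas asks for a characterization of all subschemes of projective space that are resonance schemes.

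We answer this question up to isomorphism for schemes that contain no plane:

\begin{intro-noplane}
A projective scheme is isomorphic to a resonance scheme containing no plane if and only if it is isomorphic to $\PP(\sE)$ for a vector bundle $\sE$ of rank $2$ on a projective scheme $X$.
\end{intro-noplane}

The base $X$ is arbitrary. Up to a smooth factor of dimension one, every singularity and every nonreduced structure therefore occurs on a resonance scheme. Up to birational equivalence the answer needs no hypothesis on planes:

\begin{intro-ruled}
An irreducible projective variety is birational to an irreducible component of a resonance variety if and only if it is birational to $Y\times\PP^1$ for some variety $Y$.
\end{intro-ruled}

Being covered by lines is thus not enough; a smooth cubic threefold, for instance, is excluded. In low dimension we can also treat planes biregularly:

\begin{intro-smooth}
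A smooth irreducible projective variety of dimension at most $3$ is isomorphic to a resonance scheme if and only if it is isomorphic to $\PP(\sE)$ for a vector bundle $\sE$ of rank at least $2$ on a smooth variety, possibly a point. The same holds for resonance varieties.
\end{intro-smooth}

We do not obtain a criterion that applies to every embedded subscheme. Proposition \ref{p-embedded} shows that such a criterion would have to detect whether a scheme without lines is cut out by quadrics. The biregular classification of resonance schemes with planes also remains open in general.

Our existence proofs start from one explicit subspace, whose resonance variety is a Segre variety, and impose further equations on it. In the simplest case the whole module can be computed:

\begin{intro-segre}
Let $A=\Sym U/I$ with $I$ generated by quadrics, and let $T$ be a vector space of dimension $2$. There is a subspace $K_I\subset\bigwedge^2(U\otimes T)$ with
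\[
W(U\otimes T,K_I)\cong\bigoplus_{q\ge0}A_{q+2}\otimes\Sym^qT .
\]
Its resonance scheme is $\Proj A\times\PP^1$ in the Segre embedding.
\end{intro-segre}

An identification of this shape, with $I=0$, is conjectured by Suciu \cite[Section 22]{Suc} for certain Koszul modules arising from braid groups.

Theorem \ref{t-segre} also settles how far the known effective results on Koszul modules extend. Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW22} proved that $W_q(V,K)=0$ for $q\ge n-3$ if $R(V,K)$ is empty. By \cite{AFRS25}, $\dim W_q(V,K)$ is a polynomial in $q$ for $q\ge n-3$ if $R(V,K)$ is a reduced union of isotropic linear spaces. A linear bound on the regularity is known when $K$ is spanned by monomials \cite{AFRSS}.

A parallel problem concerns the exterior algebra $E=\bigwedge V^*$. Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS} showed that the linear part of a minimal free resolution over $E$ is eventually exact. The last position at which it is not exact is the linearity defect of Herzog and Iyengar \cite{HI}. Okazaki and Yanagawa \cite{OY}, sharpening a result of Herzog and R\"omer, give the bound $\max(1,n-2)$ for quotients of $E$ by monomial ideals. For arbitrary graded ideals Yanagawa \cite{Yan09} proved a uniform but enormous bound, which leaves the true order of growth open.

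Let $\tau(n)$ be the largest degree in which the Hilbert function of some $W(V,K)$ differs from its Hilbert polynomial. Let $\varrho(n)$ be the largest regularity of a module $W(V,K)$, and $\lambda(n)$ the largest linearity defect of a graded quotient algebra of $E$. All three are doubly exponential:

\begin{intro-growth}
For $n\ge88$ we have
\[
2^{2^{\lfloor n/44\rfloor-1}}-4\ \le\ \tau(n)\ \le\ \varrho(n)\ <\ \lambda(n)\ \le\ 2^{\,n2^{n-1}}.
\]
\end{intro-growth}

The lower bound transports Koh's quadratic version \cite{Koh} of the Mayr--Meyer ideals \cite{MM} by means of Theorem \ref{t-segre}.

Section \ref{s-koszul} fixes notation and describes the lines on a resonance scheme. The Segre construction is given in Section \ref{s-segre} and extended to families in Section \ref{s-families}. The three characterizations are proved in Section \ref{s-char}, and the bounds in Section \ref{s-reg}.

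%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul Modules and Resonance Schemes}\label{s-koszul}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over $\CC$, and points are closed points. Put $S=\Sym V$ and $\PP(V)=\Proj S$, so that a point of $\PP(V)$ is the class $[a]$ of a nonzero $a\in V^*$. For a coherent sheaf $\sF$ we write $\PP(\sF)=\Proj\Sym\sF$. The annihilator of $K$ in $\bigwedge^2V^*$ is denoted by $K^\perp$.

\begin{defn}\label{d-koszul}
The {\sl Koszul module} $W(V,K)$ is the graded $S$-module generated by $\bigwedge^2V/K$ in degree $0$, subject to the relations
\begin{equation}\label{e-jacobi}
v_1\cdot[v_2\wedge v_3]+v_2\cdot[v_3\wedge v_1]+v_3\cdot[v_1\wedge v_2]=0,\qquad v_i\in V.
\end{equation}
The {\sl resonance scheme} is $R(V,K)=\Proj\bigl(S/\Ann W(V,K)\bigr)$. The {\sl resonance variety} is $R(V,K)_{\rm red}$; it need not be irreducible.
\end{defn}

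By exactness of the Koszul complex, the sheaf associated to $W(V,K)$ is
\[
\sW=\coker\bigl(K\otimes\sO_{\PP(V)}\to\Omega_{\PP(V)}(2)\bigr),\qquad v\wedge w\mapsto v\,dw-w\,dv .
\]
Its annihilator is the ideal sheaf of $R(V,K)$. For $0\neq a\in V^*$ we set
\[
P_a=\{b\in V^*\mid a\wedge b\in K^\perp\}.
\]
The fibre of $\sW$ at $[a]$ is dual to $P_a/\CC a$. Hence $[a]$ lies on $R(V,K)$ exactly when $\dim P_a\ge2$. Since $b\in P_a$ implies $a\in P_b$, the linear space $\{[b]\mid 0\ne b\in P_a\}$ then lies on $R(V,K)$ as well.

\begin{lem}\label{l-pad}
Let $V=V'\oplus M$ and $K=K'\oplus(M\wedge V)$ with $K'\subset\bigwedge^2V'$. Then $W(V,K)=W(V',K')$, with $M$ acting by zero. The same holds for free modules over any base ring.
\end{lem}

\begin{proof}
We have $\bigwedge^2V/K=\bigwedge^2V'/K'$. The relations \eqref{e-jacobi} with $v_1\in M$ say that $M$ annihilates the generators. The remaining ones are the relations of $W(V',K')$.
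\end{proof}

Let $\GG$ be the Grassmannian of two dimensional quotients of $V$, with universal quotient bundle $\sQ$. We regard $K$ as a space of sections of $\det\sQ$ and denote its zero scheme by $B\subset\GG$. The following is a scheme theoretic form of the incidence description of resonance in \cite[Lemma 2.5]{AFRS24}.

\begin{prop}\label{p-lines}
Let $R^\circ\subset R(V,K)$ be the open subscheme where $\dim P_a=2$. The natural map $\PP(\sQ|_B)\to\PP(V)$ factors through $R(V,K)$ and is an isomorphism over $R^\circ$.
\end{prop}

\begin{proof}
The variety of flags of quotients $V\to Q\to L$ of dimensions $2$ and $1$ is both $\PP(\sQ)$ and $\PP(\Omega_{\PP(V)}(2))$. The tautological quotient of $\Omega(1)$ is $\ker(Q\to L)$, so that of $\Omega(2)$ is $\det Q$. Up to sign, the composition $\bigwedge^2V\to\Omega(2)\to\det Q$ is the Pl\"ucker map. The subscheme $\PP(\sW)\subset\PP(\Omega(2))$ is the zero scheme of the restriction of this composition to $K$. Therefore
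\[
\PP(\sW)=\PP(\sQ|_B).
\]
Now $\sW$ is a faithful module on $R(V,K)$. On $R^\circ$ it is locally cyclic by Nakayama's lemma, hence invertible. So $\PP(\sW)$ maps to $R(V,K)$, and isomorphically over $R^\circ$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Segre Resonance}\label{s-segre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For vector spaces $U$ and $T$ consider the projection
\begin{align*}
\pi\colon\Wedge^2(U\otimes T)&\to\Sym^2U\otimes\Wedge^2T,\\
(u\otimes t)\wedge(u'\otimes t')&\mapsto uu'\otimes(t\wedge t').
\end{align*}
Its kernel is $\bigwedge^2U\otimes\Sym^2T$. In this section $\dim T=2$, and we fix an isomorphism $\bigwedge^2T\cong\CC$, written $t\wedge t'\mapsto\langle t,t'\rangle$.

\begin{defn}
For an ideal $I\subset\Sym U$ generated by quadrics we put $K_I=\pi^{-1}(I_2)$.
\end{defn}

\begin{thm}\label{t-segre}
Let $A=\Sym U/I$ with $I$ generated by quadrics, and let $\dim T=2$. Then
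\[
W(U\otimes T,K_I)\cong\bigoplus_{q\ge0}A_{q+2}\otimes\Sym^qT ,
\]
where $u\otimes t$ acts by multiplication in both factors. The resonance scheme is $\Proj A\times\PP^1$ in the Segre embedding.
\end{thm}

\begin{proof}
Write $W$ for the left hand side and $N$ for the right hand side. The map $\pi$ identifies $W_0$ with $A_2=N_0$. For $v_i=u_i\otimes t_i$ the relation \eqref{e-jacobi} reads
\begin{equation}\label{e-rel}
\langle t_2,t_3\rangle\,v_1\cdot[u_2u_3]+\langle t_3,t_1\rangle\,v_2\cdot[u_3u_1]+\langle t_1,t_2\rangle\,v_3\cdot[u_1u_2]=0 .
\end{equation}
In $N$ its left hand side becomes
\[
u_1u_2u_3\otimes\bigl(\langle t_2,t_3\rangle t_1+\langle t_3,t_1\rangle t_2+\langle t_1,t_2\rangle t_3\bigr).
\]
This is zero, because the bracket is alternating in three vectors of a two dimensional space. We obtain a homomorphism $\varphi\colon W\to N$.

Taking $t_1=t_2=t$ and $\langle t,t_3\rangle=1$ in \eqref{e-rel} gives
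\begin{equation}\label{e-swap}
(u_1\otimes t)\cdot[u_2u_3]=(u_2\otimes t)\cdot[u_1u_3].
\end{equation}
Consider the multilinear map
\[
(u,u',u_1,\dots,u_q;t_1,\dots,t_q)\mapsto(u_1\otimes t_1)\cdots(u_q\otimes t_q)\cdot[uu']\in W_q,
\]
whose values span $W_q$. It is symmetric in $u$ and $u'$. By \eqref{e-swap} it is also unchanged when $u$ is exchanged with any $u_i$. It is therefore symmetric in all $q+2$ arguments from $U$. Since it is invariant under permutations of the pairs $(u_i,t_i)$, it is symmetric in the $t_i$ too. So it defines a surjection $\Sym^{q+2}U\otimes\Sym^qT\to W_q$. This surjection vanishes on $I_{q+2}\otimes\Sym^qT$, because $I_{q+2}=I_2\cdot\Sym^qU$. The induced surjection $\psi\colon N_q\to W_q$ satisfies $\varphi\psi={\rm id}$, and hence $\varphi$ is an isomorphism.

The sheaf associated to $N$ is the line bundle $\sO(2,0)$ on $\Proj A\times\PP(T)$, which gives the last claim.
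\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resonance in Families}\label{s-families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To pass from products to arbitrary bundles we let $T$ have any dimension.

\begin{defn}
Let $\sE$ be a vector bundle on a projective scheme $X$, let $\sK\subset\bigwedge^2\sE$ be a coherent subsheaf, and let $p\colon\PP(\sE)\to X$ be the projection. We put
\[
\sW(\sE,\sK)=\coker\bigl(p^*\sK\to\Omega_{\PP(\sE)/X}(2)\bigr).
\]
Its annihilator defines the {\sl relative resonance scheme} $R(\sE,\sK)\subset\PP(\sE)$. The {\sl fibre} of $(\sE,\sK)$ at $x\in X$ is the pair $(E_x,K_x)$, where $E_x$ is the fibre of $\sE$ and $K_x$ is the image of $\sK$ in $\bigwedge^2E_x$.
\end{defn}

\begin{defn}
A pair $(V,K)$ is {\sl thin} if $K^\perp\cap\bigwedge^2P_a=a\wedge P_a$ for all $0\neq a\in V^*$.
\end{defn}

The condition holds automatically at every $a$ with $\dim P_a\le2$.

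\begin{thm}\label{t-family}
For every $(X,\sE,\sK)$ as above there exist a pair $(V,K)$ and a closed embedding $\PP(\sE)\subset\PP(V)$ with the following properties.
\begin{enumerate}
\item Every line of $\PP(V)$ contained in $\PP(\sE)$ lies in a fibre of $p$.
\item $R(V,K)_{\rm red}=R(\sE,\sK)_{\rm red}$.
\item If all fibres of $(\sE,\sK)$ are thin, then $R(V,K)=R(\sE,\sK)$ as schemes.
\end{enumerate}
\end{thm}

\begin{proof}
{\sl Reduction to a trivial bundle.} Twisting $\sE$ by a line bundle and $\sK$ by its square changes neither $R(\sE,\sK)$ nor the fibres. So we may assume that there is a surjection $T\otimes\sO_X\to\sE$. It embeds $\PP(\sE)$ in $X\times\PP(T)$. Replace $\sE$ by $T\otimes\sO_X$ and $\sK$ by its preimage. By Lemma \ref{l-pad}, applied locally on $X$, the sheaf $\sW(\sE,\sK)$ does not change. Neither do the spaces $K_x^\perp$. A nonzero $a\wedge b\in K_x^\perp$ has both factors in $E_x^*$, so thinness is preserved as well. From now on $\sE=T\otimes\sO_X$.

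\smallskip
{\sl Construction.} Compose any projective embedding of $X$ with a Veronese embedding of large degree. This gives $X\subset\PP(U)$ such that $X$ contains no line, the quadrics $I_2\subset\Sym^2U$ vanishing on $X$ cut it out as a scheme, $U\to H^0(\sO_X(1))$ is surjective, and $\sK(1)$ is globally generated. Choose a subspace $G\subset U\otimes\bigwedge^2T$ whose image generates $\sK(1)$, and set
\[
V=U\otimes T,\qquad K=\pi^{-1}\bigl(U\cdot G+I_2\otimes\Wedge^2T\bigr).
\]
We embed $X\times\PP(T)$ through the Segre variety $\Sigma=\PP(U)\times\PP(T)\subset\PP(V)$. A line on $\Sigma$ lies in a fibre of one of the two projections. Since $X$ contains no line, (1) follows.

\smallskip
{\sl A local presentation.} Choose bases $u_0,u_1,\dots$ of $U$ and $t_0,t_1,\dots$ of $T$, and put $x_{i\alpha}=u_i\otimes t_\alpha$. After renumbering it suffices to work on the chart $x_{00}=1$. There we use the functions
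\[
y_i=x_{i0},\qquad z_\alpha=x_{0\alpha},\qquad c_{i\alpha}=x_{i\alpha}-y_iz_\alpha .
\]
Thus $y_0=z_0=1$ and $c_{0\alpha}=c_{i0}=0$, and the $c_{i\alpha}$ generate the ideal $I_\Sigma$ of $\Sigma$.

Let $\sW$ be the sheaf of $W(V,K)$. The elements
\begin{equation}\label{e-kernel}
x_{i\alpha}\wedge x_{j\beta}+x_{i\beta}\wedge x_{j\alpha}
\end{equation}
lie in $\ker\pi\subset K$. For $i=\alpha=\beta=0$ they give the relations $dy_j=0$ in $\sW$. For $i=\alpha=0$ they then give $dx_{j\beta}=y_j\,dz_\beta$. We use these relations to eliminate the generators $dx_{j\beta}$ with $j\neq0$. In this way $\sW$ becomes the quotient of the free module
\[
F=\bigoplus_{\beta\neq0}\sO\,dz_\beta
\]
by the submodule generated by $\theta(K)$, where $\theta\colon\bigwedge^2V\to F$ is given by
\begin{equation}\label{e-theta}
\begin{aligned}
\theta(x_{i\alpha}\wedge x_{j\beta})&=x_{i\alpha}y_j\,dz_\beta-x_{j\beta}y_i\,dz_\alpha\\
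&=y_iy_j(z_\alpha\,dz_\beta-z_\beta\,dz_\alpha)+y_jc_{i\alpha}\,dz_\beta-y_ic_{j\beta}\,dz_\alpha .
\end{aligned}
\end{equation}

Modulo $I_\Sigma$, the form $\theta(\omega)$ is the relative $1$-form on $\Sigma\to\PP(U)$ defined by $\pi(\omega)$. Hence $I_2\otimes\bigwedge^2T$ contributes the ideal of $X$ times $F|_\Sigma$, and $U\cdot G$ contributes the image of $p^*\sK$. On our chart this shows
\begin{equation}\label{e-restrict}
\sW/I_\Sigma\sW\cong\sW(\sE,\sK).
\end{equation}

\smallskip
{\sl Proof of (2).} Applying $\theta$ to \eqref{e-kernel} with $j=0$ gives
\begin{equation}\label{e-alt}
c_{i\alpha}\,dz_\beta=-c_{i\beta}\,dz_\alpha\qquad\text{in }\sW .
\end{equation}
In particular $c_{i\alpha}\,dz_\alpha=0$, and so $c_{i\alpha}^2\,dz_\beta=-c_{i\beta}c_{i\alpha}\,dz_\alpha=0$. Thus $I_\Sigma$ acts nilpotently on $\sW$. By \eqref{e-restrict}, the sheaves $\sW$ and $\sW(\sE,\sK)$ have the same support.

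\smallskip
{\sl Proof of (3).} By \eqref{e-restrict} it is enough to show $I_\Sigma\sW=0$. Equation \eqref{e-alt} allows us to define $\sO$-linear maps
\[
e_i\colon\Wedge^2F\to\sW,\qquad dz_\alpha\wedge dz_\beta\mapsto c_{i\alpha}\,dz_\beta ,
\]
and their images generate $I_\Sigma\sW$. For $f\in F$ the element $e_i(dz_\alpha\wedge f)$ is $c_{i\alpha}$ times the class of $f$. Hence $e_i$ factors through $\bigwedge^2\sW$.

Take $g=\sum g_{l\alpha\beta}\,u_l\otimes(t_\alpha\wedge t_\beta)\in G$ and put
\[
\omega_i=\sum g_{l\alpha\beta}\,x_{l\alpha}\wedge x_{i\beta},\qquad
\sigma_g=\sum g_{l\alpha\beta}\,y_l\,dz_\alpha\wedge dz_\beta .
\]
Then $\pi(\omega_i)=u_ig$, so $\omega_i\in K$. From \eqref{e-theta} we get
\[
\theta(\omega_i)-y_i\,\theta(\omega_0)=-\sum g_{l\alpha\beta}\,y_l\,c_{i\beta}\,dz_\alpha .
\]
The left hand side vanishes in $\sW$. By \eqref{e-alt} the class of the right hand side is $e_i(\sigma_g)$. So $e_i(\sigma_g)=0$ for all $i$ and $g$, and it remains to see that the $\sigma_g$ generate $\bigwedge^2\sW$.

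This can be checked in the fibre at a point $(x,[a])$ of the support. Let $P_a\subset T^*$ be formed with respect to $K_x$, and let $P'\subset P_a$ be the hyperplane $t_0=0$. By \eqref{e-restrict} the fibre of $\sW$ is the dual of $P'$, with $dz_\beta$ corresponding to $t_\beta|_{P'}$. The values of the $\sigma_g$ are therefore the restrictions to $P'$ of the elements of $K_x$. They span $\bigwedge^2(P')^*$ if and only if $K_x^\perp\cap\bigwedge^2P'=0$. Since $\bigwedge^2P_a=(a\wedge P_a)\oplus\bigwedge^2P'$, this follows from thinness.
\end{proof}

\begin{cor}\label{c-bundles}
Let $\sE$ be a vector bundle of rank at least $2$ on a projective scheme $X$. Then $\PP(\sE)_{\rm red}$ is isomorphic to a resonance variety. If $\sE$ has rank $2$, or if $\sE$ has an invertible quotient, then $\PP(\sE)$ is isomorphic to a resonance scheme.
\end{cor}

\begin{proof}
We have $R(\sE,0)=\PP(\sE)$, and in rank $2$ all fibres are thin. Theorem \ref{t-family} gives the first claim and the case of rank $2$.

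Now let $\sH$ be the kernel of a surjection from $\sE$ onto a line bundle, and take $\sK=\bigwedge^2\sH$. In each fibre $K_x^\perp=a_0\wedge E_x^*$, where $a_0$ is the given quotient. So $P_{a_0}=E_x^*$, and $P_a$ is spanned by $a$ and $a_0$ for $[a]\ne[a_0]$. Hence the fibres are thin.

Choose a local basis $t_0,\dots,t_e$ of $\sE$ such that $t_1,\dots,t_e$ is a basis of $\sH$. On the charts $t_\alpha=1$ with $\alpha\ge1$, the sheaf $\sW(\sE,\sK)$ is free on the generator $dt_0$. On the chart $t_0=1$ it has generators $dt_1,\dots,dt_e$ and relations $t_\alpha\,dt_\beta=t_\beta\,dt_\alpha$. There it is isomorphic to the ideal generated by the regular sequence $t_1,\dots,t_e$. Its annihilator is zero in both cases, so $R(\sE,\sK)=\PP(\sE)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations}\label{s-char}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}\label{t-noplane}
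A projective scheme is isomorphic to a resonance scheme containing no plane if and only if it is isomorphic to $\PP(\sE)$ for a vector bundle $\sE$ of rank $2$ on a projective scheme $X$.
\end{thm}

\begin{proof}
If $R(V,K)$ contains no plane, then $\dim P_a=2$ at all of its points. Proposition \ref{p-lines} gives $R(V,K)\cong\PP(\sQ|_B)$.

Conversely, Theorem \ref{t-family} with $\sK=0$ realizes $\PP(\sE)$ as a resonance scheme. By part (1) of that theorem a plane on it would lie in a fibre of $\PP(\sE)\to X$, and these fibres are curves.
\end{proof}

Whether a given embedding of $\PP(\sE)$ is a resonance scheme depends on the equations of the base. This is already visible for products.

\begin{prop}\label{p-embedded}
Let $X\subset\PP(U)$ be a closed subscheme containing no line, and let $\dim T=2$. The subscheme $X\times\PP(T)\subset\PP(U\otimes T)$ equals $R(U\otimes T,K)$ for some $K$ if and only if $X$ is cut out by quadrics as a scheme.
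\end{prop}

\begin{proof}
One direction is Theorem \ref{t-segre}. For the other, suppose that $Z=X\times\PP(T)$ equals $R(U\otimes T,K)$. The only lines on $Z$ are the fibres over $X$. By Proposition \ref{p-lines} we have $Z=\PP(\sQ|_B)$, and the projections of $Z$ to $B$ and to $X$ have the same fibres. Each of them is a topological quotient map and pushes $\sO_Z$ forward to the structure sheaf of the base. So $B\cong X$, and $\sQ|_B$ is the direct image $\sO_X(1)\otimes T$ of $\sO_Z(1)$.

It follows that $B$ is the image of $X$ under the closed embedding $\PP(U)\to\GG$ defined by $\sO(1)\otimes T$. The pullback of $K$ under this embedding is the space of quadrics $\pi(K)$, which therefore cuts out $X$.
\end{proof}

\begin{thm}\label{t-ruled}
An irreducible projective variety is birational to an irreducible component of a resonance variety if and only if it is birational to $Y\times\PP^1$ for some variety $Y$.
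\end{thm}

\begin{proof}
We may take $Y$ projective, and then $Y\times\PP^1$ is a resonance scheme by Theorem \ref{t-noplane}.

Conversely, let $Z$ be an irreducible component of $R(V,K)_{\rm red}$. Let $k+2$ be the minimum of $\dim P_a$ on $Z$, and suppose it is attained at $[a_0]$. Every linear form on $V^*/\CC a_0$ can be written as $b\mapsto\omega(a_0\wedge b)$ with $\omega\in\bigwedge^2V$. So we can choose $\omega_1,\dots,\omega_k\in\bigwedge^2V$ that induce linearly independent forms on $P_{a_0}/\CC a_0$. Put $K'=K+\langle\omega_1,\dots,\omega_k\rangle$, and mark the objects attached to $K'$ with a prime.

The space $P'_a$ has codimension at most $k$ in $P_a$. Hence $\dim P'_a\ge2$ at every point of $Z$, with equality at $[a_0]$. Thus $Z\subset R(V,K')\subset R(V,K)$, so $Z$ is an irreducible component of $R(V,K')_{\rm red}$, and it meets $(R')^\circ$. By Proposition \ref{p-lines}, $Z$ is birational to an irreducible component of $\PP(\sQ|_{B'})_{\rm red}$. Such a component is $\PP(\sQ|_Y)$ for a component $Y$ of $B'_{\rm red}$, and is birational to $Y\times\PP^1$.
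\end{proof}

\begin{example}
A smooth cubic threefold is covered by lines, but it is not birational to a component of any resonance variety. Indeed, suppose it were birational to $Y\times\PP^1$. The surface $Y$ would be unirational, hence rational. Then the cubic would be rational, contrary to the theorem of Clemens and Griffiths \cite{CG}.
\end{example}

For threefolds we use two results of adjunction theory. Let $Z$ be a smooth projective threefold and $L$ a very ample divisor on it.
\begin{itemize}
\item[(a)] If $K_Z+2L$ is not big, then $(Z,L)$ is $(\PP^3,\sO(1))$, a quadric, a projective bundle $\PP(\sE)$ over a smooth curve or surface, a del Pezzo threefold, or a quadric fibration over a curve \cite[Chapters 7 and 11]{BS}. In the last case $K_Z+2L$ is pulled back from the curve and the fibres have degree $2$.
\item[(b)] A del Pezzo threefold either has Picard group generated by $L$, or is one of $\PP^3$, $\PP(\sO_{\PP^2}\oplus\sO_{\PP^2}(1))$, $\PP(T_{\PP^2})$ and $(\PP^1)^3$ \cite[\S8]{Fuj}.
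\end{itemize}

\begin{thm}\label{t-smooth}
A smooth irreducible projective variety of dimension at most $3$ is isomorphic to a resonance scheme if and only if it is isomorphic to $\PP(\sE)$ for a vector bundle $\sE$ of rank at least $2$ on a smooth variety, possibly a point. The same holds for resonance varieties.
\end{thm}

\begin{proof}
If $\dim\PP(\sE)\le3$, then either $\sE$ has rank $2$ or the base has dimension at most $1$. In the second case $\sE$ has an invertible quotient. So $\PP(\sE)$ is a resonance scheme by Corollary \ref{c-bundles}.

Conversely, let $Z=R(V,K)_{\rm red}$ be smooth and irreducible of dimension at most $3$. If $Z$ contains no plane, then $Z=\PP(\sQ|_{B_{\rm red}})$ by Proposition \ref{p-lines}. So let $\Pi\subset Z$ be a plane. If $Z=\Pi$ we are done, and we may assume $\dim Z=3$.

Let $L$ be the hyperplane class. A line $\ell\subset Z$ through a general point has globally generated normal bundle, so $(K_Z+2L)\cdot\ell\le0$. Since such lines cover a dense subset of $Z$, the divisor $K_Z+2L$ is not big. If $L$ generates the Picard group, then $\Pi\cdot L^2=1$ forces $L^3=1$ and $Z=\PP^3$. By (a) and (b) it remains to exclude quadric fibrations.

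Every morphism from $\Pi$ to a curve is constant. So $\Pi$ lies in a fibre $D$, and $D=\Pi+\Pi'$ for a plane $\Pi'$. On both planes $K_Z$ restricts to $\sO(-2)$, so by adjunction both have normal bundle $\sO(-1)$. From $D|_\Pi=0$ we get $\Pi'|_\Pi=\sO(1)$. Hence the two planes are distinct and meet in a line $\ell$. This gives the contradiction $0=D\cdot\ell=-2$.
\end{proof}

\begin{example}\label{e-quadric}
Theorem \ref{t-smooth} fails in dimension $4$, because every smooth quadric of dimension $2k\ge2$ is a resonance scheme. To see this, let $V$ have basis $x_0,\dots,x_k,y_0,\dots,y_k$. Let $K$ be spanned by all $x_i\wedge x_j$, all $y_i\wedge y_j$, and $\sum x_i\wedge y_i$. Put $f=\sum x_iy_i$.

On the chart $x_0=1$ the relations of the first kind amount to $dx_i=0$, and the last one then becomes $df=0$. Use $f$ as a coordinate in place of $y_0$. The remaining relations are equivalent to $f\,dy_j=0$ and $y_i\,dy_j=y_j\,dy_i$ for $i,j\ge1$. So $\sW$ is isomorphic to the ideal $(y_1,\dots,y_k)$ of $\sO/(f)$, whose annihilator in $\sO$ is $(f)$. The other charts are symmetric, and $R(V,K)$ is the quadric $f=0$.
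\end{example}

This suggests the following problem.

\begin{question}
Are projective spaces and quadrics the only smooth resonance schemes of Picard number one?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity and Linearity Defect}\label{s-reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a finitely generated graded $S$-module $M$, let $\post M$ be the largest degree in which its Hilbert function and Hilbert polynomial differ. The Grothendieck--Serre formula gives $\post M\le\reg M$. For a general linear form $x$ the module $(0:_Mx)$ has finite length, and by \cite[Proposition 20.20]{Eis}
\begin{equation}\label{e-hyper}
\reg M=\max\bigl\{\reg(0:_Mx),\ \reg M/xM\bigr\}.
\end{equation}

\begin{lem}\label{l-post}
Let $A$ be a standard graded algebra with $\reg A>0$. Then some quotient $A'$ of $A$ by linear forms has $\post A'\ge\reg A$.
\end{lem}

\begin{proof}
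Divide $A$ successively by general linear forms until $\CC$ is reached. By \eqref{e-hyper}, at some step $C\to C/xC$ the module $(0:_Cx)$ is nonzero in a degree $e\ge\reg A$. We have
\[
\dim(C/xC)_{e+1}-\dim C_{e+1}+\dim C_e=\dim(0:_Cx)_e>0 .
\]
The same expression in the Hilbert polynomials is zero, since $(0:_Cx)$ has finite length. Hence $\post C\ge e$ or $\post C/xC\ge e$.
\end{proof}

Upper bounds of the next type are well known, see \cite{CS} and \cite{CFN}. We include a short version of the usual argument.

\begin{lem}\label{l-upper}
Let $M$ be a graded module over a polynomial ring in $n\ge1$ variables, with $s\ge1$ generators of degree $0$ and linear relations. Then $\reg M<(s+1)^{2^{n-1}}$.
\end{lem}

\begin{proof}
Put $M^{(n)}=M$ and $M^{(i-1)}=M^{(i)}/x_iM^{(i)}$ for general linear forms $x_i$. Let $\fm$ be the irrelevant ideal and set
\[
r_i=\reg M^{(i)}+1,\qquad h_i=\dim H^0_\fm(M^{(i)}).
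\]
Then $r_0=1$ and $h_0=s$. Fix $i\ge1$ and write $x=x_i$, $H=H^0_\fm(M^{(i)})$ and $Z=(0:_{M^{(i)}}x)\subset H$. As $x$ is a nonzerodivisor on $M^{(i)}/H$, the module $H/xH$ embeds in $M^{(i-1)}$. Therefore $\dim Z=\dim H/xH\le h_{i-1}$.

Write $M^{(i)}=F/N$, with $F$ free on generators of degree $0$ and $N$ generated in degree $1$. The first syzygies of $N+xF$ have degree at most $r_{i-1}+1$. The exact sequence
\[
0\to(N:_Fx)(-1)\to N\oplus F(-1)\to N+xF\to0
\]
now shows that $Z=(N:_Fx)/N$ is generated in degrees at most $r_{i-1}$. So $Z$ is nonzero in every degree from $r_{i-1}$ up to its top degree, and $\reg Z\le r_{i-1}+h_{i-1}-1$. By \eqref{e-hyper} we get $r_i\le r_{i-1}+h_{i-1}$.

The module $H$ lives in degrees $0,\dots,r_i-1$, so it is annihilated by $x^{r_i}$. Hence $h_i\le r_i\dim Z\le r_ih_{i-1}$. Together these give $r_i+h_i\le(r_{i-1}+h_{i-1})^2$, and finally $r_n\le r_{n-1}+h_{n-1}\le(s+1)^{2^{n-1}}$.
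\end{proof}

\begin{defn}
Let $P$ be a finitely generated graded module over $E=\bigwedge V^*$. The {\sl linear part} of its minimal free resolution is obtained by erasing all entries of degree at least $2$ in the differentials. The {\sl linearity defect} $\ld P$ is the largest index at which the linear part has nonzero homology.
\end{defn}

The duals $P_i^*\to P_{i-1}^*\otimes V$ of the multiplication maps define the Bernstein--Gelfand--Gelfand complex
\[
\cdots\to P_{i+1}^*\otimes S\to P_i^*\otimes S\to P_{i-1}^*\otimes S\to\cdots .
\]
Let $H_i(P)$ be its homology at $P_i^*\otimes S$, graded by the degree in $S$. We use the following formula, which comes from the description of the linear part in \cite{EFS}; see \cite{Yan06} and \cite{Yan09}:
\begin{equation}\label{e-ld}
\ld P=\max_i\ \reg H_i(P).
\end{equation}

Recall that $\tau(n)$ and $\varrho(n)$ are the suprema of $\post W(V,K)$ and $\reg W(V,K)$ over all $K$, where $\dim V=n$. Likewise $\lambda(n)$ is the supremum of $\ld E/J$ over all proper graded ideals $J\subset E$.

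\begin{thm}\label{t-growth}
For $n\ge88$ we have
\[
2^{2^{\lfloor n/44\rfloor-1}}-4\ \le\ \tau(n)\ \le\ \varrho(n)\ <\ \lambda(n)\ \le\ 2^{\,n2^{n-1}}.
\]
\end{thm}

\begin{proof}
Put $r=\lfloor n/44\rfloor$ and $D=2^{2^{r-1}}\ge4$. Koh \cite{Koh} constructs a homogeneous ideal in $22r-1$ variables, generated in degrees at most $2$, which has a minimal first syzygy of degree at least $D$. The quotient by this ideal has regularity at least $D-2$. Apply Lemma \ref{l-post} and eliminate all linear equations. We obtain $A=\Sym U/I$ with $I$ generated by quadrics, $\dim U\le22r-1$ and $\post A\ge D-2$. By Theorem \ref{t-segre},
\[
\dim W_q(U\otimes T,K_I)=(q+1)\dim A_{q+2}\qquad\text{for all }q\ge0 .
\]
Hence $\post W(U\otimes T,K_I)\ge D-4$. Since $\dim U\otimes T\le n$, Lemma \ref{l-pad} allows us to raise the dimension to $n$ without changing the Hilbert function. This proves the first inequality. The second follows from $\post\le\reg$.

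Given $(V,K)$, let $P$ be the quotient of $E$ by the ideal generated by $K^\perp$. Then $P_0^*=\CC$, $P_1^*=V$ and $P_2^*=K$. By exactness of the Koszul complex, $H_1(P)=W(V,K)(-1)$. So \eqref{e-ld} gives $\ld P\ge\reg W(V,K)+1$.

Finally let $P=E/J$ be arbitrary, and let $C_i$ be the cokernel of the map into $P_i^*\otimes S$. It has fewer than $2^n$ generators and linear relations, so $\reg C_i<2^{n2^{n-1}}$ by Lemma \ref{l-upper}. The exact sequence
\[
0\to H_i(P)\to C_i\to P_{i-1}^*\otimes S(1)\to C_{i-1}(1)\to0
\]
yields $\reg H_i(P)\le\max\{\reg C_i,\ \reg C_{i-1}+1\}\le2^{n2^{n-1}}$. With \eqref{e-ld} this proves the last inequality, and hence also the strictness of the third.
\end{proof}

\begin{rem}
The proof shows that doubly exponential linearity defect already occurs for ideals of $E$ generated by quadrics.
\end{rem}

\begin{rem}
A reduced and linear resonance scheme does not suffice for an effective bound, so the isotropy hypothesis in \cite{AFRS25} cannot be dropped. Let $V'=V\oplus\CC z$ and $S'=\Sym V'$, and keep the same $K$. Then $z^*\wedge V^*\subset K^\perp$, so $R(V',K)$ is all of $\PP(V')$. Taking the coefficient of $dz$ gives an exact sequence
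\[
0\to W(V,K)\otimes\CC[z]\to W(V',K)\to(VS')(1)\to0 .
\]
For $q\ge1$, the first difference of $\dim W_q(V',K)$ is therefore $\dim W_q(V,K)$ plus a polynomial. Hence $\post W(V',K)\ge\post W(V,K)-1$ whenever $\post W(V,K)\ge1$.
\end{rem}

\end{document}
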